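# The Chern–Ricci flow through finite-time singularities, without the bounded mass property

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dang proved that a uniformly non-collapsing Chern–Ricci flow converges smoothly on a Zariski open set at its first singular time, provided the manifold has the bounded mass property. On an arbitrary compact Hermitian manifold, we give a weaker volume condition that is necessary and sufficient for a stronger conclusion: the flow continues smoothly past the singular time on a Zariski open set, with bounded volume form. On threefolds, Dang's non-collapsing condition alone suffices. The continuation is canonical and lasts up to the pseudoeffective threshold. We also answer a question of Tosatti and Weinkove in the negative: the singular set need not be analytic, even under Dang's hypotheses.

## 1. Introduction

Let $(X,\omega_0)$ be a compact connected Hermitian manifold of dimension $n\ge2$. Put
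$$dd^c=i\partial\bar\partial,\qquad \chi=-\mathrm{Ric}(\omega_0),\qquad \alpha_t=\omega_0+t\chi .$$
Let $\mathcal H_t$ be the set of Hermitian metrics $\alpha_t+dd^cw$ with $w\in C^\infty(X)$. The Chern–Ricci flow
$$\partial_t\omega=-\mathrm{Ric}(\omega),\qquad \omega(0)=\omega_0,$$
has a unique maximal solution on $[0,T)$, where $T=\sup\{t:\mathcal H_t\neq\emptyset\}$ [TW2, Theorem 1.2]. If $T<\infty$, the *singular set* $\Sigma$ is the complement of the set of points near which $\omega(t)$ converges smoothly to a Hermitian metric as $t\to T$.

Define
$$v_-(t)=\inf_{\gamma\in\mathcal H_t}\int_X\gamma^n,\qquad M_k=\sup_{\beta\in\mathcal H_0}\int_X\beta^k\wedge\omega_0^{n-k}.$$
The manifold has the *bounded mass property* if $M_n<\infty$. The flow is *uniformly non-collapsing* if $\inf_{t<T}v_-(t)>0$. In [D1] this condition is written directly for $\alpha_T$. Since $\mathcal H_T$ is empty, we read it in the limiting sense used in [GL] and [D2].

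### Previous results

Dang [D1, Theorem A] proved:

> If $T<\infty$, $M_n<\infty$, and the flow is uniformly non-collapsing, then $\Sigma$ is contained in a proper analytic subset of $X$.

The bounded mass hypothesis is a real restriction. Xia and Zhang [XZ] showed that it fails on the Hopf threefold.

Tosatti and Weinkove [TW4, Question 6.1] asked whether $\Sigma$ is always analytic, and equal to the union of the subvarieties whose volume tends to zero. This holds for Kähler metrics [CT] and for Gauduchon metrics on surfaces [GS]. Dang [D2] proved that $\Sigma$ is analytic for uniformly non-collapsing flows if $n=2$, or if $dd^c\omega_0=0$ and $d\omega_0\wedge d^c\omega_0=0$. All these cases have bounded mass.

Continuation past $T$ is known for contractions of $(-1)$-curves on surfaces [TW3, T1, N]. For Kähler metrics there are the algebraic continuation of Song–Tian [ST] and the weak solutions of [T2, D3]. For the *elliptic* Monge–Ampère equation in a big class on a Kähler manifold, smoothness on the ample locus was recently proved by Guyett and Mc Gowan [GM]. We do not use their result.

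### New results

For $t<T$ define the *relative volume*
$$\kappa(t)=\inf_{\beta\in\mathcal H_0,\ \gamma\in\mathcal H_t}\ \max_X\frac{\gamma^n}{\beta^n}.$$
A smooth real $(1,1)$-form $\alpha$ is *big* if $\alpha+dd^c\rho\ge\delta\omega_0$ for some quasi-psh function $\rho$ and some $\delta>0$.

**Theorem A.** *Let $(X,\omega_0)$ be any compact Hermitian manifold with $T<\infty$. The following are equivalent.*

1. *$\limsup_{t\to T}\kappa(t)>0$.*
2. *$\alpha_T$ is big.*
3. *For some $S>T$ and some nonempty Zariski open set $W$, the flow extends to a smooth Chern–Ricci flow on $W\times[0,S]$ with $\omega^n\le C\omega_0^n$.*

*When they hold, $\Sigma$ lies in the proper analytic set $X\setminus W$. They hold in each of the following cases:*

- *(a) the flow is uniformly non-collapsing and $n\le3$;*
- *(b) the flow is uniformly non-collapsing and $M_{n-2}<\infty$;*
- *(c) $K_X$ is pseudoeffective.*

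Clearly $\kappa(t)\ge v_-(t)/M_n$, so Dang's two hypotheses imply (1). Thus, in every dimension, Theorem A derives a stronger conclusion from a hypothesis implied by his. Case (a) removes his bounded mass hypothesis on threefolds. Example 4.1 gives flows in every dimension $n\ge3$ that are covered by Theorem A but not by [D1] or [D2]. For $n\ge4$, I do not know whether uniform non-collapsing alone implies (1).

To describe the continuation, call $\rho\le0$ a *barrier* for $\alpha$ if:

- $\alpha+dd^c\rho\ge\delta\omega_0$ for some $\delta>0$;
- locally $\rho=c\log\sum|f_j|^2+O(1)$, with $c>0$ and $f_j$ holomorphic;
- $\rho$ is smooth off the proper analytic set $Z_\rho=\{\rho=-\infty\}$.

The *ample locus* is the Zariski open set $\mathrm{Amp}(\alpha)=X\setminus\bigcap_\rho Z_\rho$. Put
$$T^*=\sup\{t:\mathrm{PSH}(X,\alpha_t)\ne\emptyset\},\qquad \mathcal U=\{(x,t):0\le t<T^*,\ x\in\mathrm{Amp}(\alpha_t)\},$$
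and let $V_t=\sup\{q\in\mathrm{PSH}(X,\alpha_t):q\le0\}$.

The flow is equivalent to the scalar equation
$$\dot\varphi=\log\frac{\omega^n}{\omega_0^n},\qquad \omega=\alpha_t+dd^c\varphi>0,\qquad\varphi_0=0.\tag{1.1}$$
A *Zariski solution* on $[0,S]$ is a function on $W\times[0,S]$, with $W$ nonempty and Zariski open, that is continuous, bounded above, smooth for $t>0$, and solves (1.1).

**Theorem B.** *On every compact Hermitian manifold, the solution of (1.1) extends from $X\times[0,T)$ to a smooth solution $\varphi$ on $\mathcal U$. If $0<S<T^*$ and $\rho$ is a barrier for $\alpha_S$, then on $(X\setminus Z_\rho)\times[0,S]$*
$$\omega^n\le C\omega_0^n,\qquad C^{-1}e^{C\rho}\omega_0\le\omega\le Ce^{-C\rho}\omega_0,\qquad V_t-nt\le\varphi_t\le V_t+Ct .$$
*Every Zariski solution is at most $\varphi$ on their common domain. There is no Zariski solution on $[0,S]$ when $S>T^*$.*

As far as I know, smoothness on all of $\mathcal U$ is new even for general Kähler initial data.

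The last theorem answers both parts of the Tosatti–Weinkove question in the negative. It also shows that "$\Sigma$ lies in an analytic set" cannot be improved to "$\Sigma$ is analytic". Let $Y=\mathbb C/(\mathbb Z+i\mathbb Z)$.

**Theorem C.**

1. *For every nonempty closed set $Z\subset Y$, some Chern–Ricci flow on $\mathbb P^1\times Y$ has $\Sigma=\mathbb P^1\times Z$.*
2. *There is a flow on a compact threefold for which $\Sigma$ is a smooth real hypersurface, and no positive-dimensional subvariety has volume tending to zero.*
3. *There is a uniformly non-collapsing flow on a projective threefold for which $\Sigma$ is not analytic.*

## 2. Quoted results

Besides the formula for $T$, we use the following.

**(F1)** [DP, Theorem 3.2 and Lemma 2.1]. Every big form has a barrier. For every proper analytic set there is a quasi-psh function $\ell\le0$ that is smooth off the set and tends to $-\infty$ along it.

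**(F2)** [TW1]. If $\mathcal H_t\neq\emptyset$ and $\mu$ is a smooth positive volume form, then $\gamma^n=c\mu$ for some $\gamma\in\mathcal H_t$ and some constant $c>0$.

**(F3)** [La, Lemme 3.3]. A smooth real $(1,1)$-form $\alpha$ admits an $\alpha$-psh function if and only if $\int_X\alpha\wedge G\ge0$ for every *Gauduchon form* $G$. This means $G=g^{n-1}$ with $g$ Hermitian and $dd^cG=0$. Such forms exist by Gauduchon's theorem.

**(F4)** [TW2, Proposition 3.1]. Let $\omega$ be a Chern–Ricci flow with initial metric $\theta$. Put
$$L=\partial_t-\mathrm{tr}_\omega dd^c,\qquad \Lambda=\mathrm{tr}_{\omega_0}\omega,\qquad \tau=\mathrm{tr}_\omega\omega_0 .$$
Let $B\ge|\partial\theta|+|\nabla\partial\theta|$ pointwise, using the norms and Chern connection of $\omega_0$. Then
$$L\log\Lambda\le C\Big(\tau+\frac{B\tau}{\Lambda}+\frac{B\sqrt\tau}{\Lambda}\,|\partial\log\Lambda|_\omega\Big),\tag{2.1}$$
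where $C$ depends only on $\omega_0$. The three terms bound, in order, the terms (II), (III) and (I) of that proposition, with $\hat g=\omega_0$ and $g_0=\theta$. The initial metric enters those terms only through $(T_0)^p_{ik}(g_0)_{p\bar j}$, which are the components of $\partial\theta$.

**(F5)** [SW]. Suppose a Chern–Ricci flow on a ball starts at $\omega_0$ and satisfies $C^{-1}\omega_0\le\omega\le C\omega_0$. Then all derivatives of $\omega$ obey uniform bounds on smaller balls for $t\ge t_0>0$. In particular, $x\notin\Sigma$ if and only if the metrics $\omega(t)$, $t<T$, are uniformly equivalent near $x$.

**(F6)** [W, Theorem 1.1], the parabolic version of Savin's small perturbation theorem. Let $F(D^2w,x,t)$ be degenerate elliptic with $F(0,x,t)=0$. Suppose it is smooth and uniformly elliptic for $|D^2w|\le\delta$. Then a solution of $\dot w=F$ on a parabolic cylinder, with sufficiently small sup norm, satisfies $|D^2w|\le\delta$ on the half-size cylinder with the same final time. The required smallness depends only on the size of the cylinder, on $\delta$, and on the ellipticity and $C^2$ bounds of $F$ for $|D^2w|\le\delta$.

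We also use the identity
$$\alpha_t+dd^c\big(\tfrac ts q\big)=\big(1-\tfrac ts\big)\omega_0+\tfrac ts(\alpha_s+dd^cq),\qquad 0<t\le s.\tag{2.2}$$
A barrier for $\alpha_s$ is also a barrier at nearby times. Together with (2.2), this shows that $\alpha_t$ is big exactly when $t<T^*$. It also shows that $\mathcal U$ is the union of the sets $(X\setminus Z_\rho)\times[0,S)$, where $0<S<T^*$ and $\rho$ is a barrier for $\alpha_S$.

## 3. Proof of Theorem B

We enlarge $\omega_0$ conformally in a thin neighbourhood of $Z_\rho$, so that the flow stays smooth on all of $X$ up to time $S$. The derivatives of the conformal factor blow up as the neighbourhood shrinks. In (2.1), however, they are divided by $\Lambda$, and the barrier absorbs them. Singular barriers go back to Tsuji [Ts]. The concave correction in Step 4 is the device of Phong–Sturm [PS], as used in [TW2, D1].

**Lemma 3.1.** *Let $\theta\ge\omega_0$ be a Hermitian metric. Let $\Phi\in C^\infty(X\times[0,S])$ satisfy*
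$$\tilde\omega:=\theta+t\chi+dd^c\Phi>0,\qquad \dot\Phi=\log(\tilde\omega^n/\omega_0^n),\qquad\Phi_0=0 .$$
*Then every Zariski solution $\phi$ on $W\times[0,S]$ satisfies $\phi\le\Phi$.*

*Proof.* Take $\ell$ from (F1) with poles along $X\setminus W$, and take $A>0$ with $-dd^c\ell\le A\tilde\omega$. Let $\eta>0$. Suppose that
$$\phi-\Phi+\eta\ell-(nA+1)\eta t$$
is positive somewhere. Then it attains its maximum in $W\times(0,S]$. At that point $0<\alpha_t+dd^c\phi\le(1+A\eta)\tilde\omega$, so $\dot\phi-\dot\Phi\le nA\eta$. Maximality in time gives $\dot\phi-\dot\Phi\ge(nA+1)\eta$, a contradiction. Now let $\eta\to0$. ∎

### The approximating flows

Fix $0<S<T^*$ and a barrier $\rho$ for $\alpha_S$. Write $Z=Z_\rho$, and let $d_Z$ be the distance to $Z$. For small $r>0$ choose a smooth function $\sigma_r:X\to[0,1]$ with
$$\sigma_r=1\text{ on }\{d_Z\le r\},\qquad \sigma_r=0\text{ on }\{d_Z\ge2r\},\qquad|\nabla^k\sigma_r|\le Cr^{-k}\quad(k=1,2).$$
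If $Z=\emptyset$, take $\sigma_r=0$. Fix $P>0$ with $\alpha_S+P\omega_0>0$, and set
$$\theta^r=(1+P\sigma_r)\omega_0 .$$
Since $\rho$ has logarithmic poles, $\rho\le c'\log d_Z+C$ for some $c'>0$. On the support of $\sigma_r$ we have $r^{-1}\le2/d_Z$. Hence
$$|\partial\theta^r|+|\nabla\partial\theta^r|\le Ce^{-b\rho},\tag{3.1}$$
with $b,C>0$ independent of $r$.

We claim that the flow $\omega^r$ starting at $\theta^r$ exists on $X\times[0,S]$. This is clear if $Z=\emptyset$. Otherwise choose $N$ with $\{\rho\le-N\}\subset\{d_Z<r\}$. Let $\zeta$ be a smooth convex function that is constant near $-\infty$ and satisfies $\zeta(s)=s$ for $s\ge-N$. Then $0\le\zeta'\le1$, and $\zeta(\rho)$ is smooth on $X$.

Consider the form $\theta^r+S\chi+dd^c\zeta(\rho)$. On $\{\rho>-N\}$ it is at least $\alpha_S+dd^c\rho>0$. On $\{d_Z<r\}$ it is at least
$$\zeta'(\rho)\,(\alpha_S+P\omega_0+dd^c\rho)+(1-\zeta'(\rho))\,(\alpha_S+P\omega_0)>0 .$$
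Since $-\mathrm{Ric}(\theta^r)-\chi$ is $dd^c$-exact, the claim follows from the formula for the maximal existence time.

Put $\varphi^r=\int_0^t\log((\omega^r)^n/\omega_0^n)\,dt'$. Then $\omega^r=\theta^r+t\chi+dd^c\varphi^r$.

In Steps 1–4 we drop the index $r$, and **all constants are independent of $r$**. Write $\theta_t=\theta^r+t\chi$, so that $\alpha_t\le\theta_t\le C\omega_0$. We have
$$L\dot\varphi=\mathrm{tr}_\omega\chi,\qquad L\varphi=\dot\varphi-n+\mathrm{tr}_\omega\theta_t .$$

### Step 1. Upper bounds

At a spatial maximum of $\varphi$ we have $\omega\le\theta_t\le C\omega_0$. So $\varphi\le Ct$ by the maximum principle. Also
$$L(t\dot\varphi-\varphi-nt)=-\mathrm{tr}_\omega\theta_0<0,$$
which gives $t\dot\varphi\le\varphi+nt$. Therefore
$$\varphi\le Ct,\qquad\dot\varphi\le C.\tag{3.2}$$

### Step 2. Lower bound for the potential

Let $0<s\le S$, and let $q\le0$ be $\alpha_s$-psh. Put $m(t)=n\int_0^t\log(1-t'/s)\,dt'$, so that $m(s)=-ns$. For $\eta>0$ and $s'<s$, consider
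$$\tfrac tsq+m(t)-\eta t-\varphi\qquad\text{on }X\times[0,s'],$$
with value $0$ at $t=0$. This function is upper semicontinuous.

Suppose its maximum is positive and is attained at $(x,t)$. Then $t>0$ and $q(x)$ is finite. Up to a constant, $\varphi_t$ touches $\frac tsq$ from above at $x$. By (2.2), $\omega\ge(1-t/s)\omega_0$ there, so $\dot\varphi\ge m'(t)$. Maximality in time then gives
$$0\le q(x)/s+m'(t)-\eta-\dot\varphi\le-\eta,$$
which is impossible.

Letting $\eta\to0$ and $s'\to s$ gives $\varphi_s\ge q-ns$. By (2.2), $\frac tS\rho$ is $\alpha_t$-psh. Hence
$$\varphi_t\ge V_t-nt\ge\tfrac tS\rho-nS.\tag{3.3}$$

### Step 3. Lower bound for the volume form

By (2.2) there are $\varepsilon,\delta>0$ such that $\psi=(t/S+\varepsilon)\rho$ satisfies $\alpha_t+dd^c\psi\ge\delta\omega_0$ for all $t\in[0,S]$. Put
$$u=\varphi-\psi+nS+1 .$$
Using (3.2), (3.3) and $\dot\psi\le0$, we obtain on $X\setminus Z$
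$$1-\varepsilon\rho\le u\le C-C\rho,\qquad Lu\ge\dot\varphi-n+\delta\tau.\tag{3.4}$$

Choose $A_0>0$ with $A_0\delta\omega_0+\chi\ge\omega_0$, and let $Q=\dot\varphi+A_0u$. By the arithmetic–geometric mean inequality,
$$LQ\ge\tau+A_0(\dot\varphi-n)\ge ne^{-\dot\varphi/n}+A_0(\dot\varphi-n).$$
Since $Q\to+\infty$ along $Z$, it attains its minimum off $Z$. If this happens at $t>0$, then $LQ\le0$ forces $\dot\varphi\ge-C$ there. At $t=0$ we have $\dot\varphi\ge0$. So $Q\ge-C$ everywhere, and
$$\dot\varphi\ge C\rho-C.\tag{3.5}$$

### Step 4. The trace estimate

By (3.1), inequality (2.1) holds with $B=e^{-b\rho}$ and a uniform constant $C$. Let $A\ge b/\varepsilon$ be a constant to be fixed. Then $B\le e^{Au}$ by (3.4). Put
$$H=\log\Lambda-F(u),\qquad F(u)=Au+\log u .$$
Since $u\ge1$, we have $F(u)\ge0$ and $A\le F'(u)\le A+1$.

The function $H$ tends to $-\infty$ along $Z$, so it attains its maximum off $Z$. There are three cases at a maximum point.

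*Case 1: $t=0$.* Then $H\le\log(n(1+P))$.

*Case 2: $\Lambda\le(A+1)Bu$.* Then $H\le\log(A+1)$, because $B\le e^{Au}$.

*Case 3: $t>0$ and $\Lambda>(A+1)Bu$.* Here $B/\Lambda\le1$ and $\partial\log\Lambda=F'(u)\,\partial u$. So (2.1) gives
$$L\log\Lambda\le2C\tau+C\sqrt\tau\,\frac{|\partial u|_\omega}u\le C_1\tau+\frac{|\partial u|^2_\omega}{u^2},$$
where $C_1$ does not depend on $A$. Since $LF(u)=F'(u)Lu+|\partial u|_\omega^2/u^2$, we get from (3.4)
$$0\le LH\le C_1\tau-F'(u)\,(\dot\varphi-n+\delta\tau).$$
Fix $A\ge\max(b/\varepsilon,\,2C_1/\delta)$. Then $\dot\varphi\le n-\delta\tau/2$ at this point, and hence
$$\Lambda\le n\tau^{n-1}e^{\dot\varphi}\le ne^n\tau^{n-1}e^{-\delta\tau/2}\le C .$$

In all three cases $\max H\le C$. By (3.4), $\Lambda\le Ce^{-C\rho}$. Together with the determinant bound (3.5), this gives
$$C^{-1}e^{C\rho}\omega_0\le\omega^r\le Ce^{-C\rho}\omega_0.\tag{3.6}$$

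### Step 5. Passing to the limit

On any compact subset of $X\setminus Z$ we have $\theta^r=\omega_0$ for small $r$. By (3.2), (3.3), (3.6) and (F5), a sequence $\varphi^{r_j}$ with $r_j\to0$ converges locally smoothly on $(X\setminus Z)\times(0,S]$. Call the limit $\varphi^{S,\rho}$. By (3.2) and (3.5), it extends continuously by $0$ to $t=0$. So it is a Zariski solution.

By Lemma 3.1, every Zariski solution is at most $\varphi^r$, and hence at most $\varphi^{S,\rho}$, on their common domain. In particular, any two of the functions $\varphi^{S,\rho}$ agree where both are defined.

The classical solution is a Zariski solution on each $[0,s]$ with $s<T$, so it is at most $\varphi^{S,\rho}$. Lemma 3.1 with $\theta=\omega_0$ gives the reverse inequality. The functions $\varphi^{S,\rho}$ therefore glue to a smooth extension $\varphi$ of the classical solution to $\mathcal U$. It inherits (3.2), (3.3) and (3.6).

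Finally, an $\alpha_t$-psh function that is bounded above on a nonempty Zariski open set extends to $X$. Applied to $\varphi_t-Ct$, this gives $\varphi_t\le V_t+Ct$. Applied to the final time slice of any Zariski solution on $[0,S]$, it gives $S\le T^*$. Theorem B is proved. ∎

## 4. Proof of Theorem A

**(2) ⇔ (3).** Condition (2) says that $T<T^*$, so Theorem B gives (3). Conversely, under (3) the function $\int_0^t\log(\omega^n/\omega_0^n)\,dt'$ is a Zariski solution on $[0,S]$. Hence $T<S\le T^*$.

**(2) ⇒ (1).** Let $\rho$ be a barrier for $\alpha_T$ with constant $\delta\le1$. For $0<t<T$, (2.2) gives $\alpha_t+dd^c(\frac tT\rho)\ge\delta\omega_0$. Take $\beta=\omega_0+dd^cw_0\in\mathcal H_0$ and $\gamma=\alpha_t+dd^cw\in\mathcal H_t$. At a maximum point of $\frac tT\rho+\delta w_0-w$,
$$\gamma\ge\alpha_t+dd^c(\tfrac tT\rho)+\delta\,dd^cw_0\ge\delta\beta .$$
Thus
$$\kappa(t)\ge\delta^n\qquad(0<t<T).\tag{4.1}$$

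**Setup for the remaining implications.** Let $G$ be a Gauduchon form, normalized so that $\mu=\omega_0\wedge G$ is a probability measure. For $\gamma\in\mathcal H_t$, let $\lambda_\gamma$ be its least eigenvalue with respect to $\omega_0$. Then
$$a_t(G):=\int_X\alpha_t\wedge G=\int_X\gamma\wedge G\ge\int_X\lambda_\gamma\,d\mu.\tag{4.2}$$
To prove (2), it suffices to find $c>0$ and times $t_j\to T$ with $a_{t_j}(G)\ge c$ for every normalized $G$. Indeed, (F3) then applies to $\alpha_T-c\omega_0$.

Fix $R$ with $R\omega_0-\alpha_t\ge\omega_0$ for all $t\in[0,T]$. To $\gamma=\alpha_t+dd^cw\in\mathcal H_t$ associate
$$\beta_\gamma:=\omega_0+R^{-1}dd^cw\ \ge\ R^{-1}(\gamma+\omega_0).\tag{4.3}$$
In particular $\beta_\gamma\in\mathcal H_0$.

**(1) ⇒ (2).** Fix $G$, and fix $t<T$ with $\kappa(t)>0$. Consider
$$I(\gamma)=\int_X\log\frac{\gamma^n}{\omega_0^n}\,d\mu,\qquad\gamma\in\mathcal H_t .$$
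This functional is bounded above, because
$$I(\gamma)\le\int_X\mathrm{tr}_{\omega_0}\gamma\,d\mu\le C_G\int_X\gamma\wedge G=C_G\,a_t(G).$$
The bound depends on $G$, but only its finiteness is used.

Given $\gamma\in\mathcal H_t$, (F2) provides $\gamma'\in\mathcal H_t$ with $(\gamma')^n=c\,\beta_\gamma^n$. By the definition of $\kappa$, we have $c\ge\kappa(t)$. By (4.3),
$$(\gamma')^n\ge\kappa(t)R^{-n}(\gamma+\omega_0)^n\ge\kappa(t)R^{-n}\lambda_\gamma^{-1}\gamma^n .$$
Take logarithms and integrate. Jensen's inequality and (4.2) give
$$\sup_{\mathcal H_t}I\ \ge\ I(\gamma')\ \ge\ I(\gamma)+\log\frac{\kappa(t)}{R^n\,a_t(G)} .$$
Taking the supremum over $\gamma$ shows that the last term is nonpositive. Hence $a_t(G)\ge R^{-n}\kappa(t)$ for every normalized $G$, and (2) follows.

**Case (b).** We begin with Chiose's argument [Ch]. By (F2), choose $\gamma\in\mathcal H_t$ with $\gamma^n$ a constant multiple of $\mu$. Put $m_k=\int_X\gamma^k\wedge\omega_0^{n-k}$, so that $\gamma^n=m_n\mu$. Then
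$$\int_X\lambda_\gamma^{-1}d\mu\le\int_X\mathrm{tr}_\gamma\omega_0\,d\mu=\frac{n\,m_{n-1}}{m_n}.$$
By (4.2) and the Cauchy–Schwarz inequality,
$$a_t(G)\ge\frac{m_n}{n\,m_{n-1}}.\tag{4.4}$$

At this point the argument of [GL], used in [D1], invokes bounded mass to control $m_{n-1}$. We use instead that $\gamma-\omega_0=t\chi+dd^cw$ is *closed*. By Stokes' theorem,
$$t^n\int_X\chi^n=\int_X(\gamma-\omega_0)^n=m_n-n\,m_{n-1}+\sum_{k=0}^{n-2}(-1)^{n-k}\binom nk m_k .$$
For $k\le n-2$, (4.3) gives
$$0\le m_k\le\int_X(\gamma+\omega_0)^{n-2}\wedge\omega_0^2\le R^{n-2}M_{n-2}.$$
Therefore $n\,m_{n-1}\le m_n+C$, with $C>0$ independent of $t$ and $G$. Now (4.4) yields
$$a_t(G)\ge\frac{m_n}{m_n+C}\ge\frac{v_-(t)}{v_-(t)+C}.$$
Uniform non-collapsing bounds the right side away from zero, which proves (2).

**Case (a).** Clearly $M_0<\infty$. For a fixed Gauduchon form $G_0$ and every $\beta\in\mathcal H_0$,
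$$\int_X\beta\wedge\omega_0^{n-1}\le C\int_X\beta\wedge G_0=C\int_X\omega_0\wedge G_0 .$$
So $M_1<\infty$ on every manifold, and (a) follows from (b).

**Case (c).** If $\chi+dd^cq\ge0$, then $\alpha_t+dd^c(tq)\ge\omega_0$ for all $t>0$. So $T^*=\infty$. This completes the proof of Theorem A. ∎

For later use, note that
$$v_-(t)\ge\kappa(t)\,v_-(0).\tag{4.5}$$
Indeed, given $\gamma\in\mathcal H_t$, (F2) provides $\beta\in\mathcal H_0$ with $\gamma^n=c\beta^n$, and then $c\ge\kappa(t)$. The conditions $M_n<\infty$ and $v_-(0)>0$ are independent of the metric and are bimeromorphically invariant [GL]. Both hold on Kähler manifolds.

**Example 4.1.** Let $n\ge3$, and let $X_0$ be the product of the Hopf threefold of [XZ] with a torus of dimension $n-3$. Let $\pi:X\to X_0$ be the blow-up of a point, with exceptional divisor $E$. By [XZ] and bimeromorphic invariance, $M_n=\infty$ on $X$.

Take a Hermitian metric $\hat\omega$ on $X_0$. For a suitable curvature form $\eta$ of $\mathcal O(E)$ and small $\varepsilon>0$, the form $\omega_0=\pi^*\hat\omega-\varepsilon\eta$ is Hermitian. Modulo $dd^c$-exact forms,
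$$\alpha_t\equiv\pi^*\big(\hat\omega-t\,\mathrm{Ric}(\hat\omega)\big)+\big((n-1)t-\varepsilon\big)\eta .$$
Integrating over a line in $E$ gives $T\le\varepsilon/(n-1)$. For small $\varepsilon$, the same formula gives $T^*\ge\varepsilon$. So the conditions of Theorem A hold, although bounded mass fails.

When $n=3$, the mass identity of [XZ] shows that the lower volume of the Hopf threefold is positive. Hence $v_-(0)>0$ on $X$. By (4.1) and (4.5), the flow is uniformly non-collapsing, so it also falls under case (a).

## 5. Proof of Theorem C

On $Y$ put $\omega_Y=i\,dy\wedge d\bar y$ and $\Delta=\partial_y\partial_{\bar y}$.

**Lemma 5.1.** *Let $g\in C^\infty(Y,\mathbb R)$ and $a=g^4+2(1-t)$. For a large constant $A$, the problem*
$$\dot h=\Delta\log h+\Delta\log a,\qquad h(0)=A,$$
*has a unique smooth positive solution on $Y\times[0,1)$, and $1\le h\le2A$.*

*Proof.* We have $|\Delta a|\le Cg^2\le Ca^{1/2}$ and $|\partial a|^2\le Cg^6\le Ca^{3/2}$. Hence
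$$|\Delta\log a|\le C_0(1-t)^{-1/2}.$$
The right side has integral $2C_0$ over $[0,1)$. By the maximum principle, $|h-A|\le2C_0$ as long as the solution exists. Take $A=2C_0+1$. The equation is then uniformly parabolic and in divergence form, with a smooth source on each $[0,t_1]$, $t_1<1$. Standard quasilinear theory gives existence and uniqueness on $[0,1)$. ∎

### Part 1

Choose a smooth $g$ with zero set $Z$. Normalize the Fubini–Study form by $\mathrm{Ric}(\omega_{FS})=2\omega_{FS}$, and put
$$\omega(t)=a\,\omega_{FS}+h\,\omega_Y .$$
Then
$$\mathrm{Ric}(\omega)=2\omega_{FS}-\Delta\log(ah)\,\omega_Y=-\partial_t\omega.\tag{5.1}$$
As $t\to1$, the metrics degenerate at every point of $\mathbb P^1\times Z$. They stay uniformly equivalent near every other point. So $T=1$, and $\Sigma=\mathbb P^1\times Z$ by (F5).

### Part 2

Consider the compact threefold
$$X=\big((\mathbb C^2\setminus\{0\})\times Y\big)\big/\big\langle(z,y)\mapsto(2z,\,y+\sqrt2)\big\rangle .$$
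Put $p=\log|z|^2$, $\omega_{FS}=dd^cp$ and $\xi=i\partial p\wedge\bar\partial p$. Both forms are semipositive of rank one, and $\omega_{FS}+\xi=|z|^{-2}dd^c|z|^2$.

Take $g=\sin^2(\pi\,\mathrm{Im}\,y)$. By uniqueness in Lemma 5.1, $h$ depends only on $\mathrm{Im}\,y$ and $t$. Therefore
$$\omega(t)=a\,\omega_{FS}+\xi+h\,\omega_Y$$
descends to $X$. Its determinant is a constant multiple of $ah|z|^{-4}$, so (5.1) holds again. As in Part 1, $T=1$ and
$$\Sigma=\{\mathrm{Im}\,y\in\mathbb Z\},$$
which is a smooth real hypersurface.

Suppose $\Sigma$ contained an irreducible compact analytic set $V$ of positive dimension. Let $\tilde V$ be a connected component of its preimage in $(\mathbb C^2\setminus\{0\})\times Y$. The holomorphic map $y:\tilde V\to Y$ takes values in a circle, so it is constant. Since $\sqrt2$ is irrational, no nontrivial deck transformation preserves $\tilde V$. The covering $\tilde V\to V$ is therefore bijective. Thus $\tilde V$ is a compact positive-dimensional analytic subset of $\mathbb C^2\setminus\{0\}$, which is impossible.

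So every positive-dimensional irreducible subvariety meets $X\setminus\Sigma$. The metrics converge there to a Hermitian metric, so its volume stays bounded away from zero.

### Part 3

Let $M$ be the blow-up of an abelian surface at a point, with exceptional curve $E$. Then $K_M=\mathcal O(E)$. We can choose a smooth volume form $\Omega_M$ on $M$, and the pull-back $\omega_A$ of a large flat Kähler form, such that
$$\omega_A-\eta>0,\qquad\text{where }\eta=dd^c\log\Omega_M .$$
Note that $\int_E\eta=-2\pi$. Put
$$X=M\times Y,\qquad\Omega=\Omega_M\wedge\omega_Y,\qquad\omega_1=\omega_A-\eta+\omega_Y .$$

Let $f:Y\to[0,1]$ be smooth, equal to $0$ on an open disc $D_0$ and to $1$ on an open disc $D_1$. For $0<\varepsilon<1/2$ set
$$\omega_0=\omega_A-\big(\varepsilon+(1-\varepsilon)f\big)\eta+\omega_Y .$$
For $0\le t<\varepsilon$,
$$(\varepsilon-t)\,\omega_1\le\omega_0+t\eta\le C\omega_1,\tag{5.2}$$
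with $C$ independent of $\varepsilon$. The flow has the form
$$\omega(t)=\omega_0+t\eta+dd^c\phi,\qquad\dot\phi=\log(\omega^3/\Omega),\qquad\phi_0=0 .$$
For $y\in D_0$, the curve $E\times\{y\}$ has area $2\pi(\varepsilon-t)$. Together with (5.2), this gives
$$T=\varepsilon,\qquad E\times D_0\subset\Sigma .$$

The manifold $X$ is projective and $K_X$ is effective. By Theorem A(c), (4.1) and (4.5), the flow is uniformly non-collapsing.

Fix $x_1\in E\times D_1$. We show that $x_1\notin\Sigma$ when $\varepsilon$ is small. By (5.2) and the maximum principle,
$$|\phi|\le\int_0^\varepsilon\big(C+3|\log(\varepsilon-t)|\big)\,dt\le C\varepsilon|\log\varepsilon| .$$
Let $\omega'(t)=\omega_1+t\eta+dd^c\phi'$ be the flow starting at $\omega_1$, with $\dot\phi'=\log((\omega')^3/\Omega)$ and $\phi'_0=0$. It exists on $[0,1)$ and does not depend on $\varepsilon$.

On $M\times D_1$ we have $\omega_0=\omega_1$. There, for $0\le t<\varepsilon$, the function $w=\phi-\phi'$ satisfies
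$$\dot w=\log\frac{(\omega'+dd^cw)^3}{(\omega')^3},\qquad w_0=0,\qquad|w|\le C\varepsilon|\log\varepsilon|.\tag{5.3}$$
Extend $\omega'$ to a smooth family of Hermitian metrics for $t\ge-1$, and extend $w$ by zero for $t\le0$. At $t=0$, the function $w$, its spatial derivatives and $\dot w$ all vanish. So the extension is a classical solution of the equation in (5.3).

Apply (F6) on cylinders of a fixed size, centred at $x_1$ and ending at times $t_0\in[0,\varepsilon)$. On each such cylinder $\dot w\ge-N$ for some large $N$. We may therefore replace the operator by its maximum with $-N$, and define it to be $-N$ outside the positive cone. It is then defined and degenerate elliptic for all Hessians, and is unchanged near $D^2w=0$. Its bounds near $D^2w=0$ are independent of $N$, $t_0$ and $\varepsilon$.

For small $\varepsilon$, (5.3) and (F6) give
$$\tfrac12\omega'(t)\le\omega(t)\le2\omega'(t)$$
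on a fixed neighbourhood of $x_1$, for all $t<\varepsilon$. By (F5), $x_1\notin\Sigma$.

Thus $\Sigma$ contains a nonempty open subset of the connected submanifold $E\times Y$, but not all of it. Hence $\Sigma$ is not analytic. ∎

## References

- [Ch] I. Chiose, *The Kähler rank of compact complex manifolds*, J. Geom. Anal. 26 (2016).
- [CT] T. Collins, V. Tosatti, *Kähler currents and null loci*, Invent. Math. 202 (2015).
- [D1] Q.-T. Dang, *Singularities of the Chern–Ricci flow*, arXiv:2305.16461.
- [D2] Q.-T. Dang, *Hermitian null loci*, arXiv:2404.01126.
- [D3] Q.-T. Dang, *Pluripotential Monge–Ampère flows in big cohomology classes*, arXiv:2102.05189.
- [DP] J.-P. Demailly, M. Păun, *Numerical characterization of the Kähler cone of a compact Kähler manifold*, Ann. of Math. 159 (2004).
- [GL] V. Guedj, C. H. Lu, *Quasi-plurisubharmonic envelopes 2: Bounds on Monge–Ampère volumes*, Algebr. Geom. 9 (2022).
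- [GM] R. Guyett, R. Mc Gowan, *Regularity of solutions to complex Monge–Ampère equations in big classes*, arXiv:2611.23094.
- [GS] M. Gill, D. Smith, *The behavior of Chern scalar curvature under Chern–Ricci flow*, arXiv:1311.6534.
- [La] A. Lamari, *Courants kählériens et surfaces compactes*, Ann. Inst. Fourier 49 (1999).
- [N] X. Nie, *Weak solutions of the Chern–Ricci flow on compact complex surfaces*, arXiv:1701.04965.
- [PS] D. H. Phong, J. Sturm, *The Dirichlet problem for degenerate complex Monge–Ampère equations*, Comm. Anal. Geom. 18 (2010).
- [ST] J. Song, G. Tian, *The Kähler–Ricci flow through singularities*, Invent. Math. 207 (2017).
- [SW] M. Sherman, B. Weinkove, *Local Calabi and curvature estimates for the Chern–Ricci flow*, arXiv:1301.1622.
- [T1] T. D. Tô, *Regularizing properties of complex Monge–Ampère flows II: Hermitian manifolds*, Math. Ann. 372 (2018).
- [T2] T. D. Tô, *Convergence of the weak Kähler–Ricci flow on manifolds of general type*, arXiv:1905.01276.
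- [Ts] H. Tsuji, *Existence and degeneration of Kähler–Einstein metrics on minimal algebraic varieties of general type*, Math. Ann. 281 (1988).
- [TW1] V. Tosatti, B. Weinkove, *The complex Monge–Ampère equation on compact Hermitian manifolds*, J. Amer. Math. Soc. 23 (2010).
- [TW2] V. Tosatti, B. Weinkove, *On the evolution of a Hermitian metric by its Chern–Ricci form*, J. Differential Geom. 99 (2015), arXiv:1201.0312.
- [TW3] V. Tosatti, B. Weinkove, *The Chern–Ricci flow on complex surfaces*, Compos. Math. 149 (2013).
- [TW4] V. Tosatti, B. Weinkove, *The Chern–Ricci flow*, arXiv:2107.12928.
- [W] Y. Wang, *Small perturbation solutions for parabolic equations*, Indiana Univ. Math. J. 62 (2013), arXiv:1111.5888.
- [XZ] M. Xia, K. Zhang, *A counterexample to the bounded mass property*, arXiv:2608.21053.
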